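\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MT}{\mathrm{MT}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[A short proof of dual attainment]{A short proof of dual attainment for the martingale transport problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beiglb\"ock, Lim and Ob\l\'oj showed that the one-dimensional martingale transport problem has a pointwise dual maximizer when the cost is semiconvex in its second variable. We give a short proof which uses neither the decomposition into irreducible components nor dual attainment on such components. On a finite set, subtracting the concave envelope of a dual potential bounds the trading strategy by the slopes of the cost, and this bound allows us to pass to the limit. We also show by an example that the theorem needs a proviso when the first marginal has an atom at an end of the state space and the cost has infinite slope there.
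\end{abstract}

\maketitle

\section{Introduction}

Martingale optimal transport was introduced in \cite{BHP,GHT} to compute bounds on option prices that do not depend on a model. Solutions of its dual problem are optimal robust hedging strategies, and they also describe the geometry of optimal plans. In contrast with classical transport, they can fail to exist for very simple costs \cite{BHP}. They do exist if the hedging inequality is only required quasi-surely \cite{BNT}. Beiglb\"ock, Lim and Ob\l\'oj \cite{BLO} found a sufficient condition for the inequality to hold at every point, namely semiconvexity of the cost in the second variable. The purpose of this note is to give a simpler proof of their theorem.

We first fix the setting. Let $\mu\preceq\nu$ be probability measures on $\R$ with finite first moments and in convex order. To avoid a trivial case, suppose that $\nu$ is not a Dirac mass. Let $\MT(\mu,\nu)$ be the set of laws $\P$ of pairs $(X,Y)$ with $X\sim\mu$, $Y\sim\nu$ and $\E^\P[Y|X]=X$. We write $\P_x$ for the conditional law of $Y$ given $X=x$. The cost $c:\R^2\to\R$ is Borel and satisfies $c(x,y)\le a(x)+b(y)$ with $a\in L^1(\mu)$ and $b\in L^1(\nu)$. We assume that
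\begin{equation}\label{primal}
\mathbf P:=\inf_{\P\in\MT(\mu,\nu)}\E^\P[c(X,Y)]
\end{equation}
is finite and attained. This is the setting of \cite{BLO}, where lower semicontinuity of $c$ is imposed only to obtain a minimizer. The dual problem is to maximize $\nu(g)-\mu(f)$ over triples $(f,g,h)$ such that
\begin{equation}\label{ineq}
g(y)-f(x)-h(x)(y-x)\le c(x,y)\qquad\text{for all }x,y\in\R .
\end{equation}

The proof in \cite{BLO}, the only one known to us, splits $(\mu,\nu)$ into the irreducible components of \cite{BJ}. On each component it takes a dual maximizer from \cite[Theorem 6.2]{BNT}. It determines the shape of this maximizer by an induction along a chain of overlapping intervals, with separate arguments for bounded and unbounded components, and then glues the pieces together. Irreducibility also underlies recent attainment results for several periods and assets \cite{CLS}.

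Our proof uses none of these steps. Its one new ingredient, Proposition \ref{key}, is an elementary statement about finitely many convex functions. Apart from linear programming duality and Tychonoff's theorem, we quote only the monotonicity principle of \cite{BJ,BG}. That principle holds for all Borel costs, including those for which dual attainment fails.

Several ideas are borrowed. The passage from finite subsets of a monotone set to dual functions by compactness comes from \cite[Appendix A]{BJ}, where the necessary bounds are derived from irreducibility. The same scheme is applied to Lipschitz weak transport costs in \cite[Section 5]{BBP}. Concave envelopes of dual potentials are used in \cite{BJ,BNT,Gr} to deal with integrability. The sign pattern that we obtain by subtracting the envelope is a finite counterpart of \cite[Propositions 3.4 and 3.5]{BLO}. Finally, we choose a plan with maximal conditional supports, in the manner of \cite[Theorem 2.1]{DT}. Statement numbers in \cite{BLO,BG} refer to the arXiv versions.

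\section{Main Results}

We use the notion of solution from \cite[Definition 2.1]{BLO}, which involves no integrability.

\begin{definition}
A dual maximizer is a triple of functions $f:\R\to\R\cup\{+\infty\}$, $g:\R\to\R\cup\{-\infty\}$, $h:\R\to\R$ such that $f$ is finite $\mu$-a.s., $g$ is finite $\nu$-a.s., \eqref{ineq} holds, and equality holds in \eqref{ineq} almost surely under every minimizer of \eqref{primal}.
\end{definition}

Let $J:=\conv(\supp\nu)$, which is a closed interval. The hypothesis of \cite[Theorem 2.2]{BLO} is the following.
\begin{itemize}
\item[(H)] There is a Borel function $u:J\to\R$ such that, for $\mu$-a.e.\ $x$, the function $c_x:=c(x,\cdot)+u$ is continuous and convex on $J$, and grows at most linearly if $J$ is unbounded.
\end{itemize}
For $x\in J$ put
\[
K(x):=\sup_{y\in J\setminus\{x\}}\left|\frac{c_x(y)-c_x(x)}{y-x}\right| .
\]
If $c_x$ is as in (H), the difference quotient is increasing in $y$, so $K(x)$ is determined by its limits at the two ends of $J$. These limits are finite unless $x$ is itself an endpoint of $J$ and $c_x$ has infinite one-sided derivative at $x$. We call such an endpoint \emph{singular} if it is also an atom of $\mu$. Thus $K<\infty$ holds $\mu$-a.s.\ when there is no singular endpoint.

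\begin{theorem}\label{main}
Assume {\rm(H)}. If $J$ has no singular endpoint, there is a Borel dual maximizer $(f,g,h)$ with $|h|\le K$ $\mu$-a.s. Otherwise the same is true, except that \eqref{ineq} is not asserted at the points $(e,y)$ with $e$ a singular endpoint and $y\ne e$.
\end{theorem}

This is \cite[Theorem 2.2]{BLO}, with the bound on $h$ added. The exception amounts to allowing $h(e)=\pm\infty$. It is not mentioned in \cite{BLO}, but Example \ref{ex} shows that the theorem is false without it. The proof in \cite{BLO} selects a subgradient of $c_x$ at $x$ for each $x$ outside the irreducible components, and at a singular endpoint there is none.

The exception does not arise when the functions $c_x$ are differentiable or Lipschitz. In particular it does not affect the existence of dual maximizers for compact $J$ and continuous $\partial_y^2c$, where one takes $u(y)=My^2$ with $M$ large. The bound on $h$ also gives the regularity result \cite[Theorem 2.4]{BLO}, with smaller constants and without compactness of $J$.

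\begin{corollary}\label{lip}
Assume {\rm(H)}, and suppose that $u$ is $L$-Lipschitz on $J$ and that $c$ is $L$-Lipschitz in each variable on $J\times J$. Then there is a dual maximizer such that, on $J$, the functions $f$ and $g$ are $3L$-Lipschitz and $|h|\le 2L$. In particular $\nu(g)-\mu(f)=\mathbf P$.
\end{corollary}

\section{Proofs}

The plan is as follows. An optimal martingale lives on a set whose finite subsets admit dual solutions. Proposition \ref{key} shows that these can be chosen with $|h|\le K$, whatever the finite subset. A limit of such solutions is a dual maximizer.

We begin with the monotonicity principle. It was proved in \cite[Lemma 1.11]{BJ} under a lower bound on the cost. The version below is \cite[Theorem 1.4]{BG}, applied to the constraints $\xi(x)-\mu(\xi)$, $\xi(y)-\nu(\xi)$ and $\xi(x)(y-x)$ with $\xi\in C_b(\R)$.

\begin{theorem}[\cite{BJ,BG}]\label{mono}
Let $c:\R^2\to\R$ be Borel and let $\P$ be a minimizer of \eqref{primal} with finite cost. Then $\P$ is concentrated on a Borel set $\Gamma^0$ with the following property. Let $\alpha,\alpha'$ be finitely supported nonnegative measures on $\R^2$, with $\alpha$ concentrated on $\Gamma^0$. If
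\begin{equation}\label{comp}
\alpha,\alpha'\text{ have equal marginals, and }\sum_y(y-x)(\alpha-\alpha')(x,y)=0\text{ for all }x,
\end{equation}
then $\int c\,d\alpha\le\int c\,d\alpha'$.
\end{theorem}

For $F\subseteq J\times J$, let $X_F$ and $Y_F$ be its two projections and let $F_x:=\{y:(x,y)\in F\}$. Following \cite{BJ}, call $F$ \emph{regular} if, for each $x\in X_F$, either $F_x=\{x\}$ or $F_x$ has points on both sides of $x$. Given real functions $f,h$ on $X_F$, write
\[
v_x(y):=c_x(y)+f(x)+h(x)(y-x),\qquad y\in J.
\]
We say that $(f,h)$ \emph{supports} $F$ if
\begin{equation}\label{supp}
v_x(y)\le v_{x'}(y)\qquad\text{for all }(x,y)\in F\text{ and }x'\in X_F .
\end{equation}
Equivalently, there is $\psi:Y_F\to\R$ such that, for each $x\in X_F$, we have $\psi\le v_x$ on $Y_F$ and $\psi=v_x$ on $F_x$.

\begin{proposition}\label{key}
Let $F$ be finite and regular, and suppose that $c_x$ is convex and $K(x)<\infty$ for all $x\in X_F$. If some pair $(f,h)$ supports $F$, then so does a pair $(\tilde f,\tilde h)$ with $|\tilde h|\le K$.
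\end{proposition}

\begin{proof}
Take $\psi$ as above, and let $\phi$ be its least concave majorant on the interval $\conv Y_F$, which contains $X_F$. The function $\phi$ is piecewise affine. Call its kinks and the endpoints of the interval \emph{nodes}. Every node lies in $Y_F$, and $\phi=\psi$ there. So for each $x\in X_F$,
\begin{equation}\label{signs}
v_x-\phi\text{ is convex, }\ \ge0\text{ at every node, }\ \le0\text{ on }\conv F_x\ni x .
\end{equation}
We shall find $\tilde v_x(y)=c_x(y)+\tilde f(x)+\tilde h(x)(y-x)$ with $|\tilde h(x)|\le K(x)$ and
\begin{equation}\label{goal}
\psi-\phi\le\tilde v_x\ \text{ on }Y_F,\qquad \psi-\phi=\tilde v_x\ \text{ on }F_x .
\end{equation}
This proves the proposition.

\smallskip\noindent
\emph{Case 1: $x$ is not a node.} Let $p<x<q$ be the neighbouring nodes, let $\ell\ge\phi$ be the affine function that agrees with $\phi$ on $[p,q]$, and put $\tilde v_x:=v_x-\ell$. By \eqref{signs},
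\begin{equation}\label{valley}
\tilde v_x(x)\le0\le\min\{\tilde v_x(p),\tilde v_x(q)\}.
\end{equation}
By convexity, $\tilde v_x\ge0$ outside $[p,q]$, while $\psi-\phi\le 0$. On $[p,q]$ we have $\tilde v_x=v_x-\phi$. Hence $\psi-\phi\le\tilde v_x\le v_x-\phi$ on all of $Y_F$. The outer terms agree on $F_x$, which gives \eqref{goal}. Moreover, \eqref{valley} implies
\[
\frac{c_x(p)-c_x(x)}{p-x}\le-\tilde h(x)\le\frac{c_x(q)-c_x(x)}{q-x},
\]
so $|\tilde h(x)|\le K(x)$.

\smallskip\noindent
\emph{Case 2: $x$ is a node.} Then $F_x=\{x\}$. Indeed, otherwise $x$ is interior to $\conv F_x$ and is a kink of $v_x-\phi$. A convex function that is $\le0$ on an interval is $<0$ at any interior kink, and this contradicts \eqref{signs}. Let $s$ be a one-sided derivative of $c_x$ at $x$, so that $|s|\le K(x)$, and put $\tilde v_x(y):=c_x(y)-c_x(x)-s(y-x)$. Then $\psi-\phi\le0\le\tilde v_x$, with equalities at $x$, and \eqref{goal} holds again.
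\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $e$ is a singular endpoint, replace $c(e,y)$ by $c_e(e)-u(y)$ for $y\in J$. This makes $c_e$ constant and changes $c$ only at points $(e,y)$ with $y\neq e$. Every $\Q\in\MT(\mu,\nu)$ has $\Q_e=\delta_e$, so under each of them the cost is almost surely unchanged, and only the almost sure form of the bound $c\le a+b$ is used below. We may therefore assume that $K<\infty$ $\mu$-a.s.

\smallskip\noindent
{\bf Step 1.} We choose a minimizer $\P$ such that every minimizer $\Q$ satisfies
\begin{equation}\label{max}
\supp\Q_x\subseteq\supp\P_x\qquad\text{for $\mu$-a.e.\ }x .
\end{equation}
Enumerate the open intervals with rational endpoints as $(U_k)_{k\ge1}$ and put $m(\Q):=\sum_k2^{-k}\mu\{x:\Q_x(U_k)>0\}$. A countable mixture of minimizers is a minimizer, and its value of $m$ is at least that of each component. Mixing a maximizing sequence, we get a minimizer $\P$ with the largest value of $m$. Then $m(\frac12\P+\frac12\Q)\le m(\P)$ yields \eqref{max}.

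Take $\Gamma^0$ from Theorem \ref{mono}. Let $S\subseteq J$ be a Borel set of full $\mu$-measure such that, for $x\in S$, the function $c_x$ is as in (H), $K(x)<\infty$, and $\P_x$ has mean $x$ and is concentrated on $\Gamma^0_x\cap J$. Then
\[
\Gamma:=\{(x,y)\in\Gamma^0: x\in S,\ y\in\supp\P_x\}
\]
is regular, $X_\Gamma=S$, and $\P_x(\Gamma_x)=1$ for all $x\in S$.

\smallskip\noindent
{\bf Step 2.} We find a pair $(f,h)$ that supports $\Gamma$ and has $|h|\le K$. Fix $(x_0,y_0)\in\Gamma$. The finite regular sets $F\subseteq\Gamma$ containing $(x_0,y_0)$ are directed by inclusion and cover $\Gamma$. For such an $F$, let $\alpha$ be its counting measure. By Theorem \ref{mono}, $\alpha$ minimizes $\int c\,d\alpha'$ among the nonnegative measures $\alpha'$ on $X_F\times Y_F$ that satisfy \eqref{comp}. This is a finite linear program. Duality and complementary slackness give $f,g,h$ satisfying \eqref{ineq} on $X_F\times Y_F$, with equality on $F$. Thus $(f,h)$ supports $F$, with $\psi=g+u$.

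By Proposition \ref{key}, $F$ is supported by a pair $(f_F,h_F)$ with $|h_F|\le K$. Adding a constant, we arrange that $f_F(x_0)=0$. If $(x,y)\in F$, then \eqref{supp} gives $v_x(y)\le v_{x_0}(y)$ and $v_{x_0}(y_0)\le v_x(y_0)$, so
\[
|f_F(x)|\le\max_{z\in\{y,y_0\}}\big(|c_x(z)-c_{x_0}(z)|+K(x)|z-x|+K(x_0)|z-x_0|\big).
\]
Extend $f_F$ and $h_F$ by zero to $S$. For each $x\in S$, the net $(f_F(x),h_F(x))_F$ is eventually bounded. By Tychonoff's theorem for $[-\infty,\infty]^S$, a subnet of $(f_F,h_F)$ converges pointwise, and its limit $(f,h)$ is real-valued with $|h|\le K$. The inequalities \eqref{supp} pass to the limit, so $(f,h)$ supports $\Gamma$.

\smallskip\noindent
{\bf Step 3.} We pass to Borel functions. The function $\psi:=\inf_{x\in S}v_x$ is upper semicontinuous on $J$ and equals $v_x$ on $\Gamma_x$. As $\P_x$ has mean $x$,
\begin{equation}\label{f}
f(x)=\int(\psi-c_x)\,d\P_x\qquad\text{for }x\in S,
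\end{equation}
so $f$ is Borel. For $x\in S$, the slopes $t$ such that
\[
\psi(y)\le c_x(y)+f(x)+t(y-x)\qquad\text{for all }y\in J
\]
form a closed interval containing $h(x)$. Since $c_x$ is continuous, it suffices to test this inequality at a fixed countable dense set of points $(y,\psi(y))$ of the graph of $\psi$ in $\R^2$. Hence the endpoints of the interval are Borel functions of $x$. Replace $h(x)$ by the point of the interval closest to $0$, leaving $\psi$ unchanged. Now $h$ is Borel, and we still have $|h|\le K$ and $v_x\ge\psi$.

\smallskip\noindent
{\bf Step 4.} For $x\in S$, the function $v_x-\psi$ is nonnegative and lower semicontinuous, and its $\P_x$-integral is zero by \eqref{f}. So it vanishes on $\supp\P_x$. Put $g:=\psi-u$ on $J$ and $g:=-\infty$ off $J$, and put $f:=+\infty$ and $h:=0$ off $S$. Then \eqref{ineq} holds everywhere. By \eqref{max}, equality holds almost surely under every minimizer. In particular $g$ is finite $\nu$-a.s.
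\end{proof}

\begin{proof}[Proof of Corollary \ref{lip}]
Here $K\le2L$. The function $g=\psi-u$ constructed above is an infimum of $3L$-Lipschitz functions on $J$ and is finite somewhere, so it is $3L$-Lipschitz. Call $(r,t)\in\R\times[-2L,2L]$ admissible at $x\in J$ if $g(y)\le c(x,y)+r+t(y-x)$ for all $y\in J$. In that case $r\ge g(x)-c(x,x)$, and $(r+3L|x-x'|,t)$ is admissible at any $x'\in J$. So the least admissible $r$ exists at every $x\in J$ and is a $3L$-Lipschitz function of $x$. By \eqref{f} it equals $f(x)$ for $x\in S$. Use it to redefine $f$ on $J\setminus S$, and choose $h$ there as in Step 3. Integrating the equality in \eqref{ineq} under a minimizer gives $\nu(g)-\mu(f)=\mathbf P$.
\end{proof}

\section{An example at the boundary}

\begin{example}\label{ex}
We show that the exception for singular endpoints in Theorem \ref{main} is necessary. Let $\mu=\nu$ be concentrated on $T:=\{0\}\cup\{1/n:n\ge1\}$ and charge every point of $T$, so that $J=[0,1]$. Define
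\[
c(0,y):=-\sqrt{|y|},\qquad c(x,y):=0\quad\text{for }x\ne0 .
\]
This cost is lower semicontinuous and nonpositive, and it satisfies (H) with $u=0$. The only element of $\MT(\mu,\nu)$ is the identity coupling, whose cost is $0$. So all the assumptions of \cite[Theorem 2.2]{BLO} hold.

Suppose that $(f,g,h)$ is a dual maximizer. Then $f$ and $g$ are finite and equal on $T$. Let $x=1/n$. Average \eqref{ineq} at $(x,0)$ and $(x,1)$ with weights $1-x$ and $x$, and then use \eqref{ineq} at $(0,x)$. This gives
\[
(1-x)g(0)+xg(1)\le g(x)\le g(0)+h(0)x-\sqrt x .
\]
Hence $\sqrt n\le h(0)+g(0)-g(1)$ for every $n$, which is impossible for a real number $h(0)$.
\end{example}

\end{document}
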